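\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\operatorname{dom}}

\title{A canonical fixed point that extends the Fenchel--Young function
to all maximal monotone operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Svaiter proved that every maximal monotone operator has a convex
representation which is fixed by conjugation. We select one such fixed
point for every operator on every Banach space, so that subdifferentials
receive their Fenchel--Young function and the selection commutes with
direct products and with all affine similarities of the duality product.
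The main step is a uniqueness theorem: an operator has at most one fixed
point which is separable in some system of coordinates. In dimension at
least two, no selection of fixed points respects sums, compositions or
limits.
\\[1ex]
2020 Mathematics Subject Classification: 47H05, 49N15
\\[1ex]
{\sc keywords:} maximal monotone operators, conjugation, Fenchel--Young
function, enlargements
\end{abstract}

\section{Introduction}

Consider a real Banach space $X$ with dual $X^*$, and put $Z=X\times X^*$.
For $z=(x,x^*)$ and $w=(y,y^*)$, write
\[ \Phi(z,w):=\la x,y^*\ra+\la y,x^*\ra,\qquad \pi(z):=\tfrac12\Phi(z,z). \]
An operator, regarded as a set $T\subset Z$, is \emph{monotone} if
$\pi(a-a')\ge0$ for all $a,a'\in T$. It is \emph{maximal monotone} if, in
addition, no larger set is monotone. Fitzpatrick \cite{Fi} represented such
an operator by the family $\ch(T)$ of lower semicontinuous convex functions
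$h\ge\pi$ with $h=\pi$ on $T$. The conjugation
\[ \J h(z):=\sup_{w\in Z}\ \Phi(z,w)-h(w) \]
maps $\ch(T)$ into itself \cite{BS}. If $f$ is proper, convex and lower
semicontinuous, the \emph{Fenchel--Young function} $f(x)+f^*(x^*)$ is a
fixed point of $\J$ in $\ch(\partial f)$.

Svaiter \cite{Sv} showed by Zorn's lemma that $\ch(T)$ always contains a
fixed point; see also \cite{Pe,Gh,MS}. More precisely, if $h\in\ch(T)$ and
$h\ge\J h$, then $L(h):=\{g\in\ch(T)\mid h\ge g\ge\J g\}$ has minimal
elements, and they are the fixed points in $L(h)$. He remarked that a unique
fixed point would be a canonical representation of $T$, and would extend the
$\ve$-subdifferential to $T$. Uniqueness fails, already for the identity of
$\R$ \cite{BWY}. So a canonical fixed point has to be selected.

In reflexive spaces, formulas for a fixed point were given by Penot and
Z\u alinescu \cite{PZ}, under a constraint qualification, and by Bauschke
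and Wang \cite{BW}. The second formula depends on a kernel, and respects the
changes of variables which preserve that kernel \cite{CSS}. Neither formula
gives the Fenchel--Young function for $f=-\ln$ \cite[Theorem 5.1]{BWY}.
Burachik, Mart\'inez-Legaz, Rezaie and Th\'era \cite{BMRT} studied the
iteration of $h\mapsto(h+\J h)/2$, which we shall also use. Its limit
depends on the starting function.

A \emph{similarity} of ratio $c>0$ is an affine bijection
$\Psi:X\times X^*\to Y\times Y^*$ with $\pi(\Psi z-\Psi w)=c\,\pi(z-w)$. Similarities account for translations, positive
multiples, linear changes of variables, addition of skew operators and, in
reflexive spaces, inverses and partial inverses. We shall attach a fixed
point $h_T\in\ch(T)$ to every maximal monotone $T$, on every Banach space,
in such a way that
\begin{align}
 h_{\partial f}(x,x^*)&=f(x)+f^*(x^*),\label{FY}\\
 (h_{\Psi T}-\pi)\circ\Psi&=c\,(h_T-\pi)
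   \quad\text{for every similarity $\Psi$ of ratio $c$},\label{cov}\\
 h_{T_1\times T_2}(z_1,z_2)&=h_{T_1}(z_1)+h_{T_2}(z_2).\label{prod}
\end{align}
This is Theorem \ref{th:main}. The difficulty is that these conditions might
contradict each other. A similarity which mixes the space with its dual can
carry one subdifferential onto another, and then \eqref{FY} and \eqref{cov}
prescribe $h_T$ twice. Theorem \ref{th:uniq} shows that the two
prescriptions always agree. Theorem \ref{th:no} shows that the other usual
properties of the Fenchel--Young function, concerning sums, compositions and
limits, cannot be retained by any selection.

The proofs use only the form $\Phi$. So, as in \cite{Si}, we let $Z$ be any
real vector space with a symmetric bilinear form $\Phi$, possibly
degenerate, and keep the definitions of $\pi$, $\J$, monotonicity and
similarity. A \emph{pair} is such a space together with a maximal monotone
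set $T$. A \emph{fixed point for $T$} is a function $h=\J h$ with $h=\pi$ on
$T$. For $Z=X\times X^*$ these are the fixed points in $\ch(T)$. Put
\[ \gamma_T(z):=\sup_{a\in T}-\pi(z-a),\qquad \varphi_T:=\gamma_T+\pi . \]
We drop the subscript when possible. The Fitzpatrick function $\varphi$ is
convex, $\gamma\ge0$, and $T=\{\gamma=0\}$. If $0\in T$, then $\varphi\ge0$.

We call $h-\pi$ the \emph{gap} of $h$. A function
$\eta:Z\to[0,\infty]$ is \emph{additive} if
\[ \eta(z)+\eta(w)\ge-\pi(z-w)\qquad\forall z,w\in Z. \]
Thus $h\ge\J h$ means that the gap of $h$ is additive. On gaps, $\J$ acts by
$\eta\mapsto\sup_w[-\pi(\cdot-w)-\eta(w)]$. Hence it commutes with direct
sums, and with the transport $\eta\mapsto c\,\eta\circ\Psi^{-1}$ by a
similarity. We recall four elementary facts.
\begin{itemize}
\item[(F1)] If $\psi\ge\pi$ is convex, then $2(\psi-\pi)$ is additive, by
midpoint convexity. In particular $2\gamma$ is additive.
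\item[(F2)] For such $\psi$, the set $M=\{\psi=\pi\}$ is monotone and
$\varphi_M\le\psi$. For the last inequality, let $t\downarrow0$ in
$t\psi(z)+(1-t)\pi(a)\ge\pi(a+t(z-a))$, where $a\in M$.
\item[(F3)] A function $h=\J h$ is a fixed point for $T$ if and only if
$h\ge\varphi$. Indeed, $h\ge\varphi$ gives
$h(a)\le\J\varphi(a)\le\pi(a)$ for $a\in T$, and the converse is immediate.
\item[(F4)] The gaps of the fixed points of $\J$ are the minimal additive
functions (compare \cite{Sv,MS}). One direction holds because $\J$ reverses
order. For the other, lowering $h$ at one point $z$ to
$\max\{\J h(z),\pi(z)\}$ keeps the gap additive, and $h(z)=\pi(z)$ implies
$\J h(z)\ge h(z)$.
\end{itemize}

\section{Separable Fixed Points}

A \emph{polarization} is a linear map $K:Z\to Z$ with $K^2=I$ and
$\Phi(Kz,w)=-\Phi(z,Kw)$. Put $P=(I+K)/2$ and $Q=(I-K)/2$. The form $\Phi$
vanishes on $PZ\times PZ$ and on $QZ\times QZ$. A function is
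\emph{separable} if, for some polarization, it is the sum of a function of
$Pz$ and a function of $Qz$. Separable fixed points are preserved by
similarities and by direct sums. The Fenchel--Young function is separable,
with $K(x,x^*)=(x,-x^*)$. For this one polarization, uniqueness of the
separable fixed point is classical \cite{BF,Ro}. We have to compare two
different polarizations.

In this section $0\in T$. Let $h$ be a separable fixed point for $T$. Since
$h\ge0=h(0)$, we have $h=h\circ P+h\circ Q$. The equation $h=\J h$ then
says that the restrictions of $h$ to $PZ$ and $QZ$ are conjugate to each
other with respect to $\Phi$. We denote them by $f$ and $f^*$. Put
$t_j:=1-2^{-j}$.

\begin{proposition}\label{pr:dom}
If $\gamma(z)<\infty$, then $(h-\pi)(t_jz)\le2j\gamma(z)+\varphi(z)$.
\end{proposition}
\begin{proof}
Let $x=Pz$, $p=Qz$, $q\in QZ$ and $0\le s<1$. Apply (F1) to $z$ and $sx+q$,
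and use $\varphi\le h$. This gives
\[ \gamma(z)+f(sx)+f^*(q)-s\Phi(x,q)\ge\tfrac{1-s}2\,\Phi(x,q-p). \]
Taking the supremum over $q$, we get
$f(\frac{1+s}2x)\le f(sx)+\gamma(z)+\frac{1-s}2\pi(z)$. By induction,
$f(t_jx)\le j\gamma(z)+t_j\pi(z)$. The same bound holds for $f^*(t_jp)$.
Finally, $(2t_j-t_j^2)\pi(z)\le\varphi(z)$.
\end{proof}

The next argument adapts Cunningham's proof that $L$-projections commute
\cite{Cu}.

\begin{proposition}\label{pr:two}
Let $E,E'$ be linear projections, $F=I-E$ and $F'=I-E'$. Let
$\kappa:Z\to[0,\infty]$ satisfy $\kappa(0)=0$ and
$\kappa=\kappa\circ E+\kappa\circ F=\kappa\circ E'+\kappa\circ F'$.
If $\kappa(z)<\infty$ and $d=E'EF'z$, then there is $c\in\R$ such that
\[ \kappa(y+d)+\kappa(y-d)=2\kappa(y)+c\qquad\forall y\in Z. \]
\end{proposition}
\begin{proof}
Let $v=F'z$, and assume first that $y\in E'Z$. Splitting by $E$ shows that
$\kappa(y+v)+\kappa(y)=\kappa(y+Ev)+\kappa(y+Fv)$. Since $E'Ev=d=-E'Fv$,
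splitting by $E'$ turns this into
\[ 2\kappa(y)+\kappa(v)=\kappa(y+d)+\kappa(y-d)+\kappa(F'Ev)+\kappa(F'Fv). \]
The terms without $y$ are at most $\kappa(z)$. For general $y$, apply this
to $E'y$ and add $2\kappa(F'y)$.
\end{proof}

Now fix two separable fixed points $h_1,h_2$ for $T$, with polarizations
$K_i$ and projections $P_i,Q_i$. Define
\[ U:=K_1K_2,\qquad W:=U-U^{-1},\qquad
   D:=\{tz\mid 0\le t<1,\ \varphi(z)<\infty\}. \]
By Proposition \ref{pr:dom}, replacing $\varphi$ by $h_i$ does not change
the convex set $D$. Hence both $h_i$ are finite on $D$, and
$P_iD+Q_iD=D$. Apply Proposition \ref{pr:two} to the indicator function of
$D$. Since $W=4(P_1P_2Q_1-Q_1P_2P_1)$ and $D$ is convex, we obtain
\begin{equation}\label{DW}
 D+Wz=D\qquad\forall z\in\operatorname{span}D.
\end{equation}

We want to move each point of $D$ onto $T$, along a subspace which is
invariant under both $K_i$ and on which $\Phi$ vanishes. An approximate
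version suffices. A \emph{word} is a product of factors $K_1,K_2$, possibly
empty. Its adjoint is the reversed word, up to sign. A word of odd length
reduces to a palindrome, so it is skew-adjoint. For $q\in Q_iZ$ we have
$\alpha q=-\alpha K_iq$, and therefore
\begin{equation}\label{null}
 \Phi(\alpha q,q)=0\quad\text{for every word }\alpha .
\end{equation}
A finite family $(n_j)$ in $Z$ is \emph{$k$-null} if
$|\Phi(\alpha n_j,n_{j'})|\le1/k$ for all $j,j'$ and all words $\alpha$ of
length at most $k$.

\begin{proposition}\label{pr:null}
Let $S\subset D$ be finite, $\ve>0$ and $k\ge1$. There is a $k$-null family
$(n_i(z))_{z\in S,\,i=1,2}$ such that $(h_i-\pi)(z+n_i(z))\le\ve$.
\end{proposition}
\begin{proof}
Number the couples $(z,i)$ by $j$, and put
$e_j(n)=(h_i-\pi)(z+n)+\pi(n)$. It suffices to obtain $e_j(n_j)\le5\ve$ for
$\ve\le1/12$ and all large $k$. Let $\mu_k$ be the infimum of
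$\sum e_j(n_j)$ over the $k$-null families. It is finite, nondecreasing in
$k$, and at most $\sum e_j(0)$. Let $\mu$ be its limit, and suppose
$\mu_k>\mu-\ve$. Take $k'$ large in terms of $k$, and a $k'$-null family
with $\sum e_j(n_j)<\mu+\ve$. A change of one member $n_j$ which leaves the
family $k$-null can lower $e_j(n_j)$ by at most $2\ve$.

Fix $j$, and let $P,Q$ be the corresponding projections. As a translate of
$h_i$, the function $e_j$ has the form $g(Pn)+g^*(Qn)$, where $g$ and $g^*$
are conjugate to each other. Let $l=Pn_j$. Let $B$ be the convex hull of
the vectors $\pm kP\alpha n_{j'}$, for all $j'$ and all words $\alpha$ of
length at most $k+1$. For $k'$ large, replacing $n_j$ by $n_j+y$, with
$y\in B$, leaves the family $k$-null. Hence
\[ g(l)-2\ve\le\min_{y\in B}g(l+y)
  =\min_{y\in B}\ \sup_{q\in\dom g^*}\ \Phi(l+y,q)-g^*(q). \]
The set $B$ is a polytope, and the last expression is affine in $y$ and
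concave in $q$. So the minimum and the supremum can be interchanged
\cite{Fa}. This gives $q\in QZ$ with
\[ [\,g(l)+g^*(q)-\Phi(l,q)\,]+\max_{y\in B}|\Phi(y,q)|\le3\ve . \]
The bracket is nonnegative and $l\in B$. Therefore $e_j(l+q)\le3\ve$.
Moreover, $|\Phi(\alpha n_{j'},q)|$ and $|\Phi(\alpha l,q)|$ are at most
$3\ve/k$ for words of length at most $k$. By \eqref{null} and
$6\ve/k+1/k'\le1/k$, replacing $n_j$ by $l+q$ leaves the family $k$-null.
Thus $e_j(n_j)\le5\ve$.
\end{proof}

These families produce two saddle functions, in the spirit of Krauss
\cite{Kr}, which satisfy a system of Cauchy--Riemann type.

\begin{proposition}\label{pr:pot}
There are functions $L_1,L_2:D\to\R$ with the following properties.
\begin{itemize}
\item[(a)] $\frac12\pi(z)-h_i(Q_iz)\le L_i(z)\le h_i(P_iz)-\frac12\pi(z)$.
\item[(b)] $L_i$ is convex along $P_iZ$ and concave along $Q_iZ$.
\item[(c)] Let $Y\subset Z$ be a finite dimensional subspace, and let $O$ be
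the interior of $D\cap Y$ in $Y$. Then $L_1,L_2$ are locally Lipschitz on
$O$. If $v,K_1v,K_2v\in Y$, then
$\partial_{K_1v}L_1=\partial_{K_2v}L_2$ almost everywhere on $O$.
\end{itemize}
\end{proposition}
\begin{proof}
Take the families of Proposition \ref{pr:null} with $\ve=1/k$. They form a
net indexed by $(S,k)$. All limits below are taken along an ultrafilter
refining the tails of this net. Omitting $i$, write $z=x+p$ and $n(z)=l+r$,
with $x,l\in PZ$ and $p,r\in QZ$. Define
\[ \xi(z):=n(z)+\tfrac12z,\qquad
   \Lambda(z):=f(x+l)-\Phi(l,p)-\tfrac12\pi(z). \]
Since $(h-\pi)(z+n(z))$ and $\pi(n(z))$ tend to $0$, we also have
\[ \Lambda(z)=\tfrac12\pi(z)+\Phi(x,r)-f^*(p+r)+o(1). \]
Put $L=\lim\Lambda$. The Fenchel--Young inequality, applied to $(x+l,p)$ and
to $(x,p+r)$, gives (a).

Let $z'=x'+p'\in D$ and $n(z')=l'+r'$. Apply the same inequality to
$(x'+l',p+r)$, and use $\Phi(l',r)\to0$. We get
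\begin{equation}\label{sub}
 \Lambda(z')-\Lambda(z)\ge
 \Phi(x'-x,\xi(z))-\Phi(p'-p,\xi(z'))-o(1).
\end{equation}
Taking convex combinations of \eqref{sub}, with $p'=p$ or with $x'=x$,
gives (b).

The set $P_iO+Q_iO\subset D$ is a product of relatively open convex sets,
and contains $O$. A finite convex-concave function on such a product is
locally Lipschitz \cite[Theorem 35.1]{RoB}. Let $z\in O$ be a point where
both $L_i|_O$ are differentiable. Apply \eqref{sub} in the directions
$\pm P_iv$ and $\pm Q_iv$. This yields
\[ \lim\Phi(v,\xi_i(z))=\partial_{P_iv}L_i(z)-\partial_{Q_iv}L_i(z)
   =\partial_{K_iv}L_i(z). \]
For $z,z'\in D$ and $i,i'\in\{1,2\}$, put $n=n_i(z)$ and $n'=n_{i'}(z')$.
By (F1),
\[ \Phi(z-z',\xi_i(z)-\xi_{i'}(z'))=\pi(z+n-z'-n')-\pi(n-n')\ge-o(1). \]
Hence, at the differentiability points of a line parallel to $v$, the open
intervals with endpoints $\partial_{K_1v}L_1$ and $\partial_{K_2v}L_2$ are
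pairwise disjoint. Only countably many of them are nonempty. The theorems
of Rademacher and Fubini give (c).
\end{proof}

The next result is of Liouville type. It is a relative of J\"orgens' theorem
on convex solutions of $\det D^2f=1$ in the plane \cite{Jo}.

\begin{proposition}\label{pr:liou}
Let $Y\subset Z$ be invariant under $K_1,K_2$, and the union of an increasing
sequence of finite dimensional subspaces $Y_n$. Let $\Omega$ be the union of
an increasing sequence of convex sets $\Omega_n$, open in $Y_n$, with
$\Omega_n+(WY\cap Y_n)=\Omega_n$. Let $\ell_1,\ell_2:\Omega\to\R$ be smooth
on each $\Omega_n$. Assume that $\ell_1$ is convex along $P_1Y$ and concave
along $Q_1Y$, and that
\begin{equation}\label{CR}
 \partial_v\ell_2=\partial_{Uv}\ell_1\qquad\forall v\in Y.
\end{equation}
Then $\partial_y\ell_1$ is affine on $\Omega$ for every $y\in WY$.
\end{proposition}
\begin{proof}
By \eqref{CR}, $\ell_1''(u,Uv)$ is symmetric in $u,v$. So any polynomial in
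$U$ and $U^{-1}$ can be moved from one argument of a derivative of $\ell_1$
to another. For $z\in\Omega$, the form
\[ M_z(u,v):=\ell_1''(z)(u,K_1v)+\ell_1''(z)(K_1u,v) \]
is positive semidefinite on $Y$. It is invariant under $U$, because
$UK_1U=K_1$. Hence $C:=U+U^{-1}$ is $M_z$-symmetric, of norm at most $2$.
Also, $C$ commutes with $K_1$. Fix $v\in Y$. The spectral theorem gives
positive measures $\mu_z$ on $[-2,2]$ such that, for all polynomials $\psi$,
\[ m_\psi(z):=\int\psi\,d\mu_z=M_z(\psi(C)v,v)
   =2\ell_1''(z)(\psi(C)v,K_1v). \]
Let $\omega(c)=4-c^2$. Since $W^2=-\omega(C)$,
\begin{equation}\label{harm}
 \partial_{Wu}^2m_\psi+\partial_u^2m_{\omega\psi}=0\qquad\forall u\in Y.
\end{equation}

Fix $z\in\Omega$ and $u\in Y$. The points $z(s,s')=z+sWu+s'W^2u$, for
$(s,s')\in\R^2$, all lie in one $\Omega_n$. Disintegrate the Radon measure
$\mu_{z(s,s')}(dc)\,ds\,ds'$ with respect to $c$, into positive measures
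$\nu_c$ on $\R^2$. Apply \eqref{harm} with $Wu$ in place of $u$, for all
$\psi$ and a countable dense set of test functions. For almost every $c$ we
get
\[ \partial_{s'}^2\nu_c+\omega(c)\,\partial_s^2\nu_c=0 \]
in the sense of distributions. If $|c|<2$, Weyl's lemma and Liouville's
theorem for positive harmonic functions show that $\nu_c$ is a multiple of
Lebesgue measure. Thus $\partial_{Wu}m_\psi=0$ whenever $\psi(\pm2)=0$.

Now take $\psi_k(c)=(c/2)^{2k}$. Then
\[ \partial_{Wu}^2m_1=\partial_{Wu}^2m_{\psi_k}
   =-\partial_u^2m_{\omega\psi_k}. \]
Since $\omega\psi_k\to0$ uniformly on $[-2,2]$, the right side tends to $0$
in the sense of distributions on each large $\Omega_n$. So $m_1$ is affine
on each line $z+\R Wu$. It is also nonnegative, hence constant there.

We have proved that $\partial_{Wu}M_z=0$ for all $u$. This means that, in the
symmetric trilinear form $\Theta(u,v,w)=\ell_1'''(z)(Wu,v,w)$, moving $K_1$
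from one argument to another changes the sign. Moving it through the three
arguments gives $\Theta=0$.
\end{proof}

\begin{theorem}\label{th:uniq}
A pair has at most one separable fixed point.
\end{theorem}
\begin{proof}
After a translation, we are in the setting above. We claim that
\begin{equation}\label{claim}
 h_1(z_0)+h_2(w_0)\ge\Phi(z_0,w_0)\qquad\forall z_0,w_0\in D.
\end{equation}
By scaling and convexity, \eqref{claim} extends to
$\dom h_1\times\dom h_2$. It then gives $h_1\ge\J h_2=h_2$ and $h_2\ge h_1$.

To prove \eqref{claim}, we first smooth $L_1,L_2$. Let $u_1,u_2,\dots\in D$
list $z_0,w_0$ and their images under all products of the $P_i,Q_i$. Put
$Y_n=\operatorname{span}\{u_1,\dots,u_n\}$ and $Y=\bigcup Y_n$. Fix
$0<t<1$, and choose $\ve_k>0$ so small that each of
\[ 3\sum\ve_k,\quad \sum\ve_k(h_1+h_2)(u_k),\quad
   \sum\ve_k|\Phi(z_0+w_0,u_k)|,\quad \sum\ve_j\ve_k|\Phi(u_j,u_k)| \]
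is less than $1-t$. Let $\theta_1,\theta_2,\dots$ be independent random
variables with a common smooth density, compactly supported in $(1,2)$.
Define
\[ \Omega_n=t(D\cap Y_n)+\Big\{\sum_{k\le n}s_k\ve_ku_k\ \Big|\ |s_k|<1\Big\},
   \qquad \zeta_n=\sum_{k\le n}\theta_k\ve_ku_k . \]
Then $\Omega_n+\zeta_n$ is an open subset of $Y_n$ contained in $D$. Let
$L_{i,n}(z)$ be the expectation of $L_i(z+\zeta_n)$, for $z\in\Omega_n$.

We have $|L_i|\le h_i+\frac12|\pi|$. By the convexity of $h_i$ and the choice
of the $\ve_k$, the values $L_i(z+\zeta_n)$ are bounded for $z$ in a compact
subset of $\Omega_m$, uniformly in $n\ge m$ and in the $\theta_k$.
Derivatives in the directions $u_1,\dots,u_m$ can be put on the densities of
$\theta_1,\dots,\theta_m$. So all derivatives of $L_{i,n}$ are locally
bounded on $\Omega_m$, uniformly in $n$. A diagonal subsequence converges,
with all derivatives, to a function $\ell_i$ on $\bigcup\Omega_m$. By
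\eqref{DW} and Proposition \ref{pr:pot}, the functions $\ell_1,\ell_2$
satisfy the hypotheses of Proposition \ref{pr:liou}.

Put $z=tz_0$, $w=tw_0$, $v=(z-w)/2$ and $y_\pm=\frac12(K_1\pm K_2)v$. Define
\[ \lambda_i(\alpha,\beta)=\ell_i\big(\tfrac{z+w}2+\alpha y_++\beta y_-\big),
   \qquad |\alpha|,|\beta|\le1. \]
This makes sense, because the corners of the square correspond to the
points $P_iz+Q_iw$ and $P_iw+Q_iz$ of $t(D\cap Y)$. We have
\[ Uy_+-y_+=Uy_-+y_-=y:=\tfrac12WK_1v . \]
By \eqref{CR}, both $\partial_\alpha(\lambda_2-\lambda_1)$ and
$\partial_\beta(\lambda_2+\lambda_1)$ equal $\partial_y\ell_1$, which is
affine. So the integral of the first over the sides $\beta=\pm1$ equals the
integral of the second over the sides $\alpha=\pm1$. This reads
$\lambda_1(1,1)-\lambda_1(-1,-1)=\lambda_2(1,-1)-\lambda_2(-1,1)$, that is,
\begin{equation}\label{same}
 \ell_1(P_1z+Q_1w)-\ell_1(P_1w+Q_1z)=\ell_2(P_2z+Q_2w)-\ell_2(P_2w+Q_2z).
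\end{equation}
By Proposition \ref{pr:pot}(a), for $z',w'\in D$,
\[ L_i(P_iz'+Q_iw')-L_i(P_iw'+Q_iz')\le h_i(z')-\tfrac12\Phi(z',w'). \]
Use this for $i=1$ with $(z',w')=(z+\zeta_n,w+\zeta_n)$, and for $i=2$ with
the two points exchanged. Add, take expectations and pass to the limit. The
left sides cancel by \eqref{same}, and we are left with
\[ 0\le th_1(z_0)+th_2(w_0)-t^2\Phi(z_0,w_0)+8(1-t). \]
Letting $t\to1$ proves \eqref{claim}.
\end{proof}

\section{Proof of the Main Theorem}

The plan recalls the de Rham decomposition. We remove the linear part of
$T$, after which its factors form a Boolean algebra. We use the
Fenchel--Young gap on the factors where it is defined, and $2\gamma$ on the
rest. Finally we pass to a fixed point by the iteration of \cite{BMRT}.
We begin with this last step.

\begin{proposition}\label{pr:av}
Let $0\in T$, $k\ge\J k$ and $k=\pi$ on $T$. Assume that $k(t_jz)<\infty$
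for all $j$ whenever $\J k(z)<\infty$. Put $k_0=k$ and
$k_{n+1}=(k_n+\J k_n)/2$. Then $\mathcal Rk:=\sup_n\J k_n$ is a fixed point
for $T$, and $\mathcal Rk\le k$.
\end{proposition}
\begin{proof}
Adding $k_n(z)+\J k_n(w)\ge\Phi(z,w)$ to the inequality with $z,w$ exchanged
gives $k_{n+1}\ge\J k_{n+1}$. So $k_n$ decreases, $\J k_n$ increases, and
$h=\mathcal Rk$ is a convex function with $\varphi\le\J k_n\le h\le k_n$.
In particular $h=\pi$ on $T$ and $\J h\ge h$. On $\dom k$ we have
$k_{n+1}-\J k_{n+1}\le\frac12(k_n-\J k_n)$, so $k_n\to h$ there. If
$z,w\in\dom h$, then $t_jz,t_jw\in\dom k$, and
\[ t_j\,(h(z)+h(w))\ge h(t_jz)+h(t_jw)\ge t_j^2\,\Phi(z,w). \]
Hence $h\ge\J h$.
\end{proof}

A pair $A$ is \emph{stably separable} if $A\times B$ has a separable fixed
point for some pair $B$. Clearly $A_1\times A_2$ is stably separable if and
only if $A_1$ and $A_2$ are.

\begin{proposition}\label{pr:stab}
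Let $\eta$ be the gap of the separable fixed point of $A\times B$, and let
$b$ belong to the monotone set of $B$. Then $\eta_A:=\eta(\cdot,b)$ depends
only on $A$. It is additive, vanishes on the monotone set of $A$, is
transported by similarities, and satisfies
$\eta_{A_1\times A_2}(z_1,z_2)=\eta_{A_1}(z_1)+\eta_{A_2}(z_2)$.
\end{proposition}
\begin{proof}
Let $B',\eta',b'$ be a second choice. The direct sum of $\eta$ and $\eta'$
is the gap of a separable fixed point of $A\times B\times A\times B'$. By
Theorem \ref{th:uniq}, it is invariant under the exchange of the two copies
of $A$. Thus $\eta(z,b)+\eta'(a,b')=\eta(a,b)+\eta'(z,b')$. For $a$ in the
monotone set of $A$, this says $\eta(z,b)=\eta'(z,b')$. The other assertions
follow from the corresponding properties of separable fixed points.
\end{proof}

Suppose $0\in T$, and put $Z_0=\operatorname{span}\dom\gamma$. Define the
subspaces
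\[ V=\{d\in Z_0\mid T+\R d=T\},\qquad
   N=\{\nu\in Z_0\mid\Phi(\nu,a)=0\ \ \forall a\in T\}. \]
The pair is \emph{reduced} if $Z=Z_0$ and $V=N=\{0\}$. Note that $T$,
$\gamma$ and all fixed points are invariant under translation by the kernel
of $\Phi$, so they pass to the quotient by this kernel.

\begin{proposition}\label{pr:red}
To each pair with $0\in T$ one can attach nonnegative quadratic forms
$q_+,q_-$ on $Z_0$, with $q_-\le\gamma$, such that the following hold for
$\tilde\pi=\pi-q_++q_-$ and $\tilde T=\{\gamma=q_-\}$.
\begin{itemize}
\item[(a)] $\tilde T$ is maximal monotone in $(Z_0,\tilde\pi)$, and
$\gamma_{\tilde T}=\gamma-q_-$. The quotient of this pair by the kernel of
its form is reduced.
\item[(b)] If $\eta$ is additive for $\tilde\pi$, then $\eta+2q_-$ is
additive for $\pi$.
\item[(c)] The forms $q_\pm$ are transported by linear similarities, add
over products, and are the same for $T$ and for $T-a$, if $a\in T$.
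\item[(d)] If $\eta$ is the gap of a separable fixed point for $T$, then
$\eta-2q_-$ is the gap of a separable fixed point for $\tilde T$.
\end{itemize}
\end{proposition}
\begin{proof}
We work in $Z_0$. Call two nonnegative quadratic forms $q_+,q_-$
\emph{admissible} if $\varphi-q_+$ is convex and $q_-\le\gamma$. Then
$\varphi-q_+\ge\tilde\pi$, with equality exactly on $\tilde T\supset T$.
By (F2), $\tilde T$ is monotone and $\gamma_{\tilde T}\le\gamma-q_-$. For
$a\in T$ we have $q_-(a)=0$, hence $q_-(z-a)=q_-(z)$. Therefore
\begin{equation}\label{low}
 \sup_{a\in T}-\tilde\pi(z-a)\ge\gamma(z)-q_-(z).
\end{equation}
So $\gamma_{\tilde T}=\gamma-q_-$, and $\tilde T$ is maximal. In particular
$\varphi-q_+=\varphi_{\tilde T}\ge0$. Assertion (b) holds for any
admissible forms, because $-\pi\le-\tilde\pi+q_-$ and
$q_-(z-w)\le2q_-(z)+2q_-(w)$.

\emph{Construction.} We have $\pi\ge0$ on $V$. We have $\pi\le0$ on $N$,
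since $\varphi$ is invariant under $N$. Put
\begin{equation}\label{step}
 \rho_+(z)=\sup_{d\in V}\ \Phi(z,d)-\pi(d),\qquad
 \rho_-(z)=\sup_{\nu\in N}\ \Phi(z,\nu)+\pi(\nu).
\end{equation}
On $\dom\gamma$,
\[ \varphi-\rho_+=\inf_{d\in V}\varphi(\cdot-d)\ge0,\qquad
   \gamma-\rho_-=\inf_{\nu\in N}\gamma(\cdot+\nu)\ge0 . \]
As conjugates of nonnegative quadratic forms, $\rho_\pm$ are therefore
finite nonnegative quadratic forms on $Z_0$, and they are admissible.

Now start with $q_\pm=0$ and proceed by transfinite recursion. At a successor
stage, add to $q_\pm$ the forms \eqref{step} of the current pair
$(Z_0,\tilde\pi,\tilde T)$. At a limit stage, take suprema, which are finite
because $q_+\le\varphi$ and $q_-\le\gamma$. Admissibility is preserved at
each stage. The forms increase, so they eventually become constant. Then the
forms \eqref{step} of the current pair vanish, which means that its spaces
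$V,N$ lie in the kernel of its form. This proves (a). Assertion (c) holds at
every stage, since $Z_0$, $V$ and $N$ behave in the same way.

\emph{Proof of (d).} Let $h=\pi+\eta$, with $K,P,Q,f,f^*$ as in Section 2.
By Proposition \ref{pr:dom}, $Z_0$ is invariant under $K$. We first show
that
\begin{equation}\label{star}
 \rho_-=\rho_+\circ K,\qquad 2\rho_-\le\eta .
\end{equation}
Let $d=u+r$, with $u\in PZ_0$ and $r\in QZ_0$. Suppose that $d\in V$ or
$Kd\in N$. We claim that, for all $x\in PZ_0$ and $t\in\R$,
\begin{equation}\label{quad}
 f(x+tu)\le f(x)+t\Phi(x,r)+t^2\pi(d).
\end{equation}
If $d\in V$, Theorem \ref{th:uniq} shows that $\eta(x+td)=\eta(x)$, and
\eqref{quad} follows from $f^*\ge0$. If $Kd\in N$, then for $p\in QZ_0$,
\[ f(x)+f^*(p)\ge\varphi(x+p)=\varphi(x+p+tKd)\ge\Phi(x+tu,p-tr), \]
and \eqref{quad} follows by taking the supremum over $p$. Iterate
\eqref{quad} with step $t/n$, let $n\to\infty$, and then reverse the
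direction. This gives
\[ f(x+tu)=f(x)+t\Phi(x,r)+\tfrac12t^2\pi(d). \]
The analogous identity holds for $f^*$. Consequently $\eta(z+td)=\eta(z)$
and
\[ 0\le\eta(z+tKd)=\eta(z)-2t\Phi(z,Kd)-2t^2\pi(Kd). \]
Taking $z\in T$, we see that both $d\in V$ and $Kd\in N$. So $N=KV$, and
\eqref{star} follows.

Suppose next that $q_\pm$ are admissible and satisfy \eqref{star} in place
of $\rho_\pm$. Then $K$ is a polarization for $\tilde\pi$. The function
$\tilde h=h-q_+-q_-$ is separable, because $q_++q_-$ is invariant under $K$.
Its gap with respect to $\tilde\pi$ is $\eta-2q_-\ge0$. This gap is additive,
since
\[ \tilde h(z)+\tilde h(w)=\tilde h(Pz+Qw)+\tilde h(Pw+Qz)
   \ge\tilde\pi(Pz+Qw)+\tilde\pi(Pw+Qz), \]
and the right side is the bilinear form of $\tilde\pi$ at $(z,w)$. By (b)
and the minimality of $\eta$, the gap is minimal among additive functions.
So $\tilde h$ is a fixed point, by (F4). Its gap vanishes on $T$, hence is
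at least $\gamma_{\tilde T}$ by \eqref{low}. By (F3), $\tilde h$ is a fixed
point for $\tilde T$.

We can therefore apply \eqref{star} to the current pair and $\tilde h$. It
follows that the relations $q_-=q_+\circ K$ and $2q_-\le\eta$ pass to the
next stage. They also pass to limit stages. This proves (d).
\end{proof}

A \emph{factor} of a pair with $0\in T$ is a $\Phi$-symmetric linear
projection $E$ such that $Ea+(I-E)a'\in T$ for all $a,a'\in T$. The pair is
then the product of $(EZ,ET)$ and $((I-E)Z,(I-E)T)$, and $\gamma$ and
$\varphi$ split accordingly.

\begin{proposition}\label{pr:comm}
Any two factors of a reduced pair commute.
\end{proposition}
\begin{proof}
Let $E,E'$ be factors, $F'=I-E'$ and $G=E'EF'$. Take $a,y\in T$ and put
$d=Ga$. Proposition \ref{pr:two}, applied to the indicator function of $T$,
gives $y+\mathbb Zd\subset T$. Hence $s\mapsto\varphi(y+sd)$ is a finite
convex function. Apply Proposition \ref{pr:two} to $\varphi$ and $ta$, for
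$0\le t\le1$. The second differences of this function with step $t$ are
constant, so it is a polynomial of degree at most two. Then
$s\mapsto\gamma(y+sd)$ is a polynomial which vanishes on $\mathbb Z$, hence
everywhere. Thus $d\in V=\{0\}$.

So $G$ vanishes on $T$, and likewise its adjoint $G'=F'EE'$. It follows that
the ranges of $G$ and $G'$ lie in $N=\{0\}$. Therefore $E'E-EE'=G-G'=0$.
\end{proof}

\begin{theorem}\label{th:main}
To every maximal monotone operator $T$ on every real Banach space one can
attach $h_T\in\ch(T)$, with $\J h_T=h_T$, so that \eqref{FY}, \eqref{cov}
and \eqref{prod} hold.
\end{theorem}
\begin{proof}
Consider first a reduced pair. By Proposition \ref{pr:comm}, its factors
form a Boolean algebra. Let $\mathcal I$ be the set of factors $E$ for which
$(EZ,ET)$ is stably separable, and let $\eta_E$ be the function given by
Proposition \ref{pr:stab} for this pair. The set $\mathcal I$ contains $0$.
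It is directed upwards, because $E\vee E'=E+(I-E)E'$. Define
\begin{equation}\label{def}
 \tau(z):=\lim_{E\in\mathcal I}\ \big[\,\eta_E(Ez)+2\gamma(z-Ez)\,\big].
\end{equation}
If $\gamma(z)=\infty$, every bracket is infinite, since $\eta_E\ge\gamma$ on
$EZ$. Otherwise the first term increases with $E$, while the second is
finite and decreases. So the limit exists. Each bracket is additive and
vanishes on $T$, and so does $\tau$. If $\gamma(z)<\infty$, apply
Proposition \ref{pr:dom} at $(Ez,0)$, in a product which has a separable
fixed point. We obtain
\begin{equation}\label{fin}
 \tau(t_jz)\le2j\gamma(z)+\varphi(z)+2\gamma(t_jz)<\infty .
\end{equation}

Now let $T$ be any maximal monotone operator with $0\in T$. Let $\tau$ be
the function \eqref{def} of the reduced pair in Proposition \ref{pr:red},
regarded as a function on $Z_0$. Put
\[ k_T:=\pi+\tau+2q_-\ \text{ on }Z_0,\qquad
   k_T:=+\infty\ \text{ elsewhere}. \]
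Then $k_T=\pi$ on $T$, and $k_T\ge\J k_T$ by Proposition \ref{pr:red}(b).
Since $\J k_T\ge\varphi$, \eqref{fin} shows that Proposition \ref{pr:av}
applies. Define $h_T:=\mathcal Rk_T$. For general $T$, choose $a\in T$ and
transport $h_{T-a}$ by translation.

The result does not depend on $a$. Indeed, a change of $a$ preserves
$q_\pm$ and translates the reduced pair. It therefore preserves the factors
and translates the brackets in \eqref{def}. Also, $q_-$ is invariant under
translation by differences of points of $T$. Every step of the construction
commutes with linear similarities, so \eqref{cov} holds.

The reduced pair of a product is the product of the reduced pairs. By
Proposition \ref{pr:comm}, each of its factors commutes with the coordinate
projections. So $\mathcal I=\mathcal I_1\times\mathcal I_2$, and
$k_{T_1\times T_2}$ is the direct sum of $k_{T_1}$ and $k_{T_2}$. The map
$\mathcal R$ preserves direct sums, which gives \eqref{prod}.

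Finally, let $0\in T$ and let $h$ be a separable fixed point for $T$. By
Proposition \ref{pr:red}(d), $I\in\mathcal I$ and $\tau=h-\pi-2q_-$. Thus
$k_T=h$ and $h_T=h$. After a translation, this gives \eqref{FY}.
\end{proof}

The theorem also selects a minimal element in each of the sets $L(h)$ of
\cite{Sv}. Assume $0\in T$, and put $k=\max\{\J h,\min\{h,h_T\}\}\le h$.
At any two points, either $k\ge h_T$ at both, or $k\ge h$ at one and
$k\ge\J h$ at the other. So $k\ge\J k$. Since $\J k\ge\J h$ and
$h_T\le k_T$, Proposition \ref{pr:av} applies. The fixed point
$\mathcal Rk\in L(h)$ is compatible with similarities, and equals $h_T$
whenever $h_T\le h$.

\section{Application}

For $\ve\ge0$, define
\[ T_{[\ve]}(x):=\{x^*\mid h_T(x,x^*)\le\la x,x^*\ra+\ve\}. \]
By the correspondence of \cite{BS}, this is a closed nondecreasing
enlargement of $T$ which satisfies the transportation formula. By (F4), it
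satisfies
\[ x^*\in T_{[\ve]}(x),\quad y^*\in T_{[\delta]}(y)\quad\Longrightarrow\quad
   \la x-y,x^*-y^*\ra\ge-(\ve+\delta), \]
and is maximal with this property. By Theorem \ref{th:main}, it commutes
with similarities and products, and $(\partial f)_{[\ve]}=\partial_\ve f$.
So it is an extension of the $\ve$-subdifferential to all maximal monotone
operators, as sought in \cite[Section 3]{Sv}.

Conditions \eqref{FY} and \eqref{cov} recover two known formulas. If
$S:X\to X^*$ is continuous, linear and skew, then
\[ h_{\partial f+S}(x,x^*)=f(x)+f^*(x^*-Sx), \]
which is Ghoussoub's representation \cite{Gh}. If $T$ is a linear relation,
it is invariant under $z\mapsto2a-z$ for each $a\in T$. Additivity then
gives $(h_T-\pi)(z)\ge-2\pi(z-a)$. By (F1) and (F4), $h_T=2\varphi_T-\pi$.
For continuous linear operators on reflexive spaces, this is the function of
\cite[Theorem 3.1]{BWY}. We do not claim that \eqref{FY}--\eqref{prod}
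determine $h_T$ for every $T$.

It remains to ask whether more of the calculus of $\partial_\ve f$ can be
kept. For finite continuous convex functions and continuous linear $L$, the
Fenchel--Young functions satisfy
\begin{align}
 h_{A+B}(x,x^*+y^*)&\le h_A(x,x^*)+h_B(x,y^*),\label{sum}\\
 h_{L^*AL}(x,L^*x^*)&\le h_A(Lx,x^*).\label{chain}
\end{align}
These are the easy inclusions in the sum and chain rules for
$\ve$-subdifferentials. In finite dimensions, they also epi-converge when
the subdifferentials converge graphically \cite{At}; see \cite{GL} for
operators with convex graph. On the line, every maximal monotone operator is
a subdifferential, so these properties hold for $h_T$. In every higher
dimension, each of them is impossible, even without
\eqref{FY}--\eqref{prod}.

\begin{theorem}\label{th:no}
Let $\dim X\ge2$. For every Lipschitz monotone map $T:X\to X^*$, choose any
$h_T\in\ch(T)$.
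\begin{itemize}
\item[(a)] There is a sequence of such maps which converges in the Lipschitz
norm, while the chosen functions have neither a pointwise limit nor an
epigraphical limit.
\item[(b)] If $h_T\ge\J h_T$ for all $T$, then \eqref{sum} fails for some
$A,B$, and \eqref{chain} fails for some $A$ and some continuous linear
$L:X\to X$.
\end{itemize}
\end{theorem}
\begin{proof}
Take a biorthogonal system $e_1,e_2\in X$, $e_1^*,e_2^*\in X^*$, and write
$x_i=\la x,e_i^*\ra$. For $\alpha\in\R$, define
\[ T_\alpha x=(x_1-2\alpha|x_2|)\,e_1^*+\alpha^2x_2\,e_2^* . \]
This map is Lipschitz, and
$\la x-y,T_\alpha x-T_\alpha y\ra\ge(|x_1-y_1|-|\alpha|\,|x_2-y_2|)^2$.
So it is maximal monotone. Put $z_0=(e_1,-e_1^*)$, so that
$\Phi(z_0,z_0)=-2$. If $s\alpha>0$, the two points
\[ \big(se_1\pm(s/\alpha)e_2,\ -se_1^*\pm s\alpha e_2^*\big) \]
lie in $T_\alpha$. The function $\pi$ vanishes at both, and their midpoint
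is $sz_0$. Using convexity and $h\ge\varphi$, we get for every
$h\in\ch(T_\alpha)$
\begin{equation}\label{forced}
 h(sz_0)\le0,\qquad h\ge s\,\Phi(z_0,\cdot)\qquad\text{whenever }s\alpha>0.
\end{equation}

Let $\alpha_n=(-1)^n/n$. Then $T_{\alpha_n}\to T_0$ in the Lipschitz norm.
For even $n$, the chosen function is at most $0$ at $z_0$. For odd $n$, it
is $+\infty$ on the open half-space $\{\Phi(z_0,\cdot)<0\}$, which contains
$z_0$. This proves (a).

Let $Lx=x_1e_1$. Then $L^*T_{\pm1}L=T_0$. By \eqref{forced}, inequality
\eqref{chain} would give $h_{T_0}(\pm z_0)\le0$. This contradicts
$h_{T_0}(z_0)+h_{T_0}(-z_0)\ge\Phi(z_0,-z_0)=2$.

Finally, $A:=T_{-2}+4T_{1/2}=T_2+4T_{-1/2}$. We have $(e_1,e_1^*)\in T_{-2}$,
and $h_{4T_{1/2}}(e_1,-4e_1^*)\le0$ by \eqref{forced} and scaling. So
\eqref{sum} would give $h_A(e_1,-3e_1^*)\le1$. The second decomposition
would give $h_A(-e_1,3e_1^*)\le1$ in the same way. But $h_A\ge\J h_A$
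requires the sum of these two values to be at least $6$.
\end{proof}

\end{document}
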